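\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Arc families in equisingular deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

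\begin{abstract}
We determine how Nash's families of arcs can change when a singularity is deformed together with a normal crossing resolution. The parameters for which a given exceptional divisor does not give a family of arcs form a closed set, and every closed set occurs. In each dimension at least $4$ the number of families can drop from an arbitrarily large number to $2$. In dimension $4$ this can happen while the essential divisors stay the same.
\end{abstract}

\maketitle

\section{Introduction}

Nash \cite{nash} attached an essential divisor to each irreducible family of arcs through a singularity, and asked whether all essential divisors arise in this way. Ishii and Koll\'ar \cite{IK} proved this for toric singularities and disproved it in dimension $4$. Threefold counter examples were found by de Fernex \cite{dF} and by Johnson and Koll\'ar \cite{JK}. The problem has since become that of reading the families of arcs off a resolution. Non-uniruled divisors always give families \cite{LR}, and so do the exceptional divisors of a minimal model \cite{dFD}. See \cite{FP2} for a survey.

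For surfaces, Fern\'andez de Bobadilla \cite{FdB} showed that the answer depends only on the weighted graph of the resolution. He and Pe Pereira then proved that the Nash map is bijective \cite{FP}. In higher dimensions, the weakest natural analogue of the first result would say that the families of arcs do not change when the singularity moves together with a normal crossing resolution. We call such a deformation equisingular. Any description of the families of arcs by numerical, topological or symplectic invariants of a resolution would imply this invariance. Jets and arcs in families were studied in \cite{LA, nobile}, but as far as we know the question was open in every dimension greater than $2$.

We prove that exactly one half of the invariance holds. In an equisingular family of any dimension, a divisor that gives a family of arcs on one fiber does so on all nearby fibers, see Theorem \ref{closed}. A family of arcs can, however, disappear on a special fiber. Here is the simplest example. Give $x_1,x_2,x_3$ weight $1$ and $z$ weight $2$. Take a general quadratic form $Q(x)$ and a general quartic form $H(x)$, and set
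$$
I_s=(Q-sz,\ z^2-H),\qquad
X_s=\Spec\bigoplus_{i\geq 0}\bigl(I_s^{\lceil 6i/5\rceil}\bigr)_{5i},
$$
where the lower index denotes the part of weight $5i$. For $s$ near $0$ these are isolated $4$-dimensional singularities. They have a simultaneous resolution with $3$ exceptional divisors, and all $3$ are essential for every $s$. There are $3$ families of arcs for $s\neq 0$ and only $2$ for $s=0$. The ideal $I_s$ defines a curve of genus $3$, and a family is lost when this curve becomes hyperelliptic.

The general statement is Theorem \ref{main}. It shows that the loss can be arbitrarily large and can take place along any prescribed closed set. In particular, neither the deformation type of the resolution nor the contact structure of the link determines the number of families. Our examples start in dimension $4$. We do not know whether invariance holds for threefolds.

The basic notions are recalled in \S 2. Semicontinuity is proved in \S 3, using the finite dimensional model of the space of arcs due to Drinfeld \cite{Dr}. The examples are in \S 4, which does not depend on \S 3.

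Throughout, $k$ is an algebraically closed field of characteristic zero. Varieties are integral and defined over $k$, except that we also apply the notions of \S 2 to the generic fiber of a family.

\section{Arc families and wedges}

\begin{defn}
Let $X_\infty$ be the space of arcs of a variety $X$ and $\pi:X_\infty\to X$ the projection. Let $f:Y\to X$ be a resolution which is an isomorphism over the smooth locus, and assume that $f^{-1}(\Sing X)$ is a union of smooth divisors $E_i$.

For $E=E_i$, the arcs on $Y$ through $E$ form an irreducible scheme. Its generic point has a residue field $K_E$ that is purely transcendental over the function field of $E$. It gives an arc
$$\alpha_E:\Spec K_E[[t]]\to X,$$
called the {\it generic arc} of $E$. We write $C(E)$ for the closure of $\alpha_E$ in $X_\infty$. We call $E$ a {\it Nash divisor} if $C(E)$ is an irreducible component of $\pi^{-1}(\Sing X)$.
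\end{defn}

\begin{say}\label{nashthm}
An arc that is not contained in $\Sing X$ lifts to $Y$. Thus $\pi^{-1}(\Sing X)$ is the union of $(\Sing X)_\infty$ and the $C(E_i)$. Its irreducible components are called {\it arc families}. They correspond bijectively to the Nash divisors. Every Nash divisor is {\it essential}: its center on any resolution is an irreducible component of the preimage of $\Sing X$. See \cite[2.12, 2.15]{IK}. The {\it Nash map} is the inclusion of the Nash divisors into the essential divisors.
\end{say}

We use two standard tools. The first is the valuative criterion, cf.\ \cite{plenat}.

\begin{lem}\label{val}
Let $X$ be affine and $h\in\cO(X)$. Then $h$ has order at least $\ord_Eh$ along every arc in $C(E)$. In particular, $C(E')\not\subset C(E)$ if $\ord_{E'}h<\ord_Eh$.
\end{lem}

\begin{proof}
The order of $h$ along $\alpha_E$ is $\ord_Eh$, and a lower bound on the order is a closed condition on arcs.
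\end{proof}

The second tool is the method of wedges, introduced by Lejeune-Jalabert \cite{L80}.

\begin{defn}
For a field $K$, a {\it $K$-wedge} on $X$ is a morphism $\Phi:\Spec K[[\sigma,t]]\to X$. Setting $\sigma=0$ gives its {\it special arc}. The inclusion $K[[\sigma,t]]\subset K((\sigma))[[t]]$ gives its {\it general arc}. The special arc is a specialization of the general arc in $X_\infty$.
\end{defn}

\begin{thm}[Reguera {\cite[Cor.\ 4.8]{reguera}}]\label{csl}
If $E$ is not a Nash divisor, then for some field $K\supset K_E$ there is a $K$-wedge whose special arc is $\alpha_E$ and whose general arc lies in $\pi^{-1}(\Sing X)\setminus C(E)$.
\end{thm}

This is a case of the curve selection lemma. It holds over any perfect ground field.

\begin{defn}\label{equi}
Let $S$ be a variety and $\cX\to S$ a flat family of geometrically integral varieties of dimension $n$. Let $\cZ\subset\cX$ be the reduced locus where $\cX\to S$ is not smooth. The family is {\it equisingular} if we are given a proper morphism $f:\cY\to\cX$ such that
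\begin{enumerate}
\item $\cY$ is smooth over $S$ and $f$ is an isomorphism over $\cX\setminus\cZ$, and
\item $f^{-1}(\cZ)=\bigcup\cE_i$ is a divisor with simple normal crossings over $S$, and all geometric fibers of each $\cE_i\to S$ are irreducible.
\end{enumerate}
The fibers over $s\in S$ are denoted by $X_s$, $Z_s$, $E_{i,s}$. The conditions are preserved by base change.
\end{defn}

\begin{problem}\label{prob}
Fix $\cE=\cE_i$ in an equisingular family. For which $s$ is $E_s$ a Nash divisor?
\end{problem}

\section{Semicontinuity of arc families}

\begin{say}[Plan of the proof]
Suppose that $S$ is a curve and that $C(E_s)$ lies in a larger family for general $s$. We would like to conclude the same for the special fiber by Krull's principal ideal theorem. The local rings of the space of arcs need not be Noetherian, so we pass to a scheme of finite type. We truncate arcs modulo powers of a polynomial $q(t)$ whose roots are the zeros of a Jacobian determinant. These roots are allowed to separate in a deformation.
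\end{say}

\begin{say}\label{setup}
Until Theorem \ref{closed}, $S$ is smooth and affine with generic point $\eta$. Let $o\in S$ be either a closed point or $\eta$, and assume that $E_o$ is a Nash divisor.

We may replace $\cX$ by an affine open subset that meets $f(E_o)$. Let $\zeta$ be the generic point of $X_o$. Since $\cX\to S$ is smooth at $\zeta$, there is an embedding $\cX\subset S\times\bA^n_x\times\bA^r_y$, together with polynomials $P=(P_1,\dots,P_r)$ in the ideal of $\cX$, such that $P$ generates this ideal at $\zeta$ and $J=\partial P/\partial y$ is invertible at $\zeta$.

Choose an affine open set $\cU\subset\cY$ that meets $E_o$ and is disjoint from the other $\cE_j$. Then $\cO(\cU)\subset\cO_{\cX,\zeta}$. Hence there is a polynomial $\delta\in\cO(S)[x,y]$ with $\delta(\zeta)\neq0$ such that
\begin{enumerate}
\item[(a)] $\det J$ divides $\delta$,
\item[(b)] $\delta$ multiplies the ideal of $\cX$ into $(P_1,\dots,P_r)$, and
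\item[(c)] $\cO(\cU)=\cO(\cX)[a_1/\delta,\dots,a_l/\delta]$ for some $a_i\in\cO(\cX)$.
\end{enumerate}
By (a) there is a polynomial matrix $J^*$ with $JJ^*=J^*J=\delta\cdot\mathrm{id}$. By (a) and (b), $\delta$ vanishes on $\cZ$. Set $e=\ord_{E_o}\delta\geq1$.

We say that an arc $\gamma$ on a fiber $X_s$ has {\it type $E$} if
$$\gamma(0)\in Z_s,\qquad \delta(\gamma)\neq0,\qquad \ord a_i(\gamma)\geq\ord\delta(\gamma)\ \text{ for all } i.$$
By (c) such an arc lifts to $\cU$, so it belongs to $C(E_s)$. For arcs through $\cZ$ with $\ord\delta\leq e$, having type $E$ is a constructible condition on $\gamma$ modulo $t^{e+1}$.

The arc $\alpha_{E_o}$ has type $E$. Since $E_o$ is a Nash divisor, $\pi^{-1}(Z_o)$ agrees with the irreducible set $C(E_o)$ near $\alpha_{E_o}$, by \ref{nashthm}. Therefore the arcs of type $E$ contain a neighborhood of $\alpha_{E_o}$ in $\pi^{-1}(Z_o)$. So there are an integer $m>e$ and a polynomial $\theta$ over $k(o)$ in the coefficients of $(x(t),y(t))$ modulo $t^m$ such that
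\begin{enumerate}
\item[(d)] $\theta(\alpha_{E_o})\neq0$, and every arc on $X_o$ through $Z_o$ with $\theta\neq0$ has type $E$.
\end{enumerate}
\end{say}

The next definition and Lemma \ref{model} adapt the construction of \cite{Dr}.

\begin{defn}
Let $\cN$ be the $S$-scheme whose points with values in an $\cO(S)$-algebra $A$ are the triples
$$
q\in A[t],\qquad \bar x\in(A[t]/q^{m+1})^n,\qquad \bar y\in(A[t]/q^m)^r
$$
with the following properties.
\begin{enumerate}
\item $q$ is monic of degree $e$, $q(0)=0$ and $(\bar x(0),\bar y(0))\in\cZ$.
\item $\delta(\bar x,\bar y)\equiv qu \pmod{q^m}$, where $u$ is invertible modulo $q$.
\item $(J^*P)(\bar x,\bar y)\equiv0\pmod{q^{m+1}}$.
\end{enumerate}
Condition (3) does not depend on the representative of $\bar y$. Indeed, if it holds for one representative, then multiplying by $J$ gives $P\equiv0\pmod{q^m}$. Adding $q^mv$ to $\bar y$ then changes $J^*P$ by $q^m\delta v$ modulo $q^{2m}$.

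The scheme $\cN$ is of finite type. Since $t$ divides $q$, a point of $\cN$ determines $(\bar x,\bar y)$ modulo $t^m$.
\end{defn}

\begin{lem}\label{model}
\begin{enumerate}
\item[(i)] For a point of $\cN$ with values in a field $\kappa$, there is an arc $\gamma=(x,y)$ through $\cZ$, on the corresponding fiber, such that
$$x\equiv\bar x \pmod{q^{m+1}},\qquad y\equiv\bar y\pmod{q^m}$$
in $\kappa[[t]]$. It satisfies $\ord\delta(\gamma)=\ord q\leq e$.
\item[(ii)] Let $A$ be an $\cO(S)$-algebra which is a power series ring over a field. Let $\Phi:\Spec A[[t]]\to\cX$ be an $S$-morphism that maps $(t=0)$ into $\cZ$. Assume that $\delta$ has order $e$ on the arc over the closed point of $\Spec A$. Then truncating $\Phi$ gives an $A$-valued point of $\cN$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), choose representatives of $\bar x,\bar y$ and put $x=\bar x$, $y=\bar y+q^mv$. By Taylor's formula,
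$$q^{-m-1}J^*(\bar x,\bar y)\,P(x,y)=v_0+uv+q^{m-1}B(v),$$
where $v_0\in\kappa[[t]]^r$, $u$ is a unit and $B$ is a vector of polynomials. As $m\geq2$, Hensel's lemma gives a zero $v\in\kappa[[t]]^r$. Then $P(x,y)=0$, and $\delta(x,y)$ is $q$ times a unit. The arc lies on $\cX$ by (b).

For (ii), Weierstrass preparation gives $\delta(\Phi)=q\cdot(\text{unit})$, where $q$ is a distinguished polynomial of degree $e$. We have $q(0)=0$ because $\delta$ vanishes on $\cZ$. Since $A[[t]]/q^j=A[t]/q^j$, we can truncate $\Phi$, and conditions (1)--(3) are clear.
\end{proof}

We say that a point of $\cN$ has type $E$ if the arc in (i) does. This depends only on $(\bar x,\bar y)$ modulo $t^m$ and defines a constructible subset of $\cN$. In (ii), a point of $\Spec A$ maps to a point of type $E$ exactly when the corresponding arc of $\Phi$ has type $E$.

\begin{prop}\label{spread}
If $E_\eta$ is a Nash divisor, then so is $E_s$ for every $s$ in a nonempty open subset of $S$.
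\end{prop}

\begin{proof}
Apply \ref{setup} with $o=\eta$. The jets of $\cU/S$ through $\cE$, of any fixed order, form a smooth $S$-scheme with irreducible fibers over its image. So after shrinking $S$ we may assume that $\theta$ is defined over $S$ and that, for every $s$, the set $\cU$ meets $E_s$, $\ord_{E_s}\delta=e$ and $\theta(\alpha_{E_s})\neq0$.

Consider the points of $\cN$ that satisfy $\theta\neq0$ and do not have type $E$. They form a constructible set. By (d) and Lemma \ref{model}(i) it has no point over $\eta$. After shrinking $S$ again, it is empty.

Now take a $K$-wedge on $X_s$ with special arc $\alpha_{E_s}$ whose general arc passes through $Z_s$. By Lemma \ref{model}(ii) it gives a $K[[\sigma]]$-valued point of $\cN$ on which $\theta$ is a unit. Hence its general arc has type $E$ and lies in $C(E_s)$. By Theorem \ref{csl}, $E_s$ is a Nash divisor.
\end{proof}

\begin{prop}\label{generize}
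If $E_o$ is a Nash divisor for some closed point $o\in S$, then so is $E_\eta$.
\end{prop}

\begin{proof}
Let $d=\dim S\geq1$ and let $s_1,\dots,s_d$ be local parameters at $o$. The open subset $(\theta\neq0)$ of the fiber $\cN_o$ contains the truncation of $\alpha_{E_o}$. Let $\nu$ be the generic point of one of its irreducible components. By Krull's theorem,
\begin{equation}\label{krull}
\dim\cO_{\cN,\nu}\leq d.
\end{equation}

Let $\kappa$ be the residue field of $\nu$ and $\gamma$ the arc given by Lemma \ref{model}(i). It has type $E$ by (d), so $\ord\delta(\gamma)\geq e$ by Lemma \ref{val}. Thus $q=t^e$, and $\nu$ is the truncation of $\gamma$.

We first move $\gamma$ to the generic fiber. Lift it to $\cU$ and choose \'etale coordinates $v_1,\dots,v_n$ of $\cU/S$ near $\gamma(0)$ with $\cE=(v_1=0)$. Put $c_{10}=0$, and let the other $c_{ij}$ $(1\leq i\leq n,\ j\geq0)$ be independent variables. Set $A=\kappa(c_{ij})[[s_1,\dots,s_d]]$. The formulas
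$$v_i=v_i(\gamma)+s_1\sum_jc_{ij}t^j$$
extend $\gamma$ to an $S$-morphism $\Spec A[[t]]\to\cU$ that maps $(t=0)$ into $\cE$. By Lemma \ref{model}(ii) we get a morphism $\Spec A\to\cN$ sending the closed point to $\nu$. Let $\nu'$ be the image of the generic point. It has type $E$. The prime ideals $(s_1,\dots,s_i)$ of $A$ have distinct images in $S$, so they give a chain of specializations of length $d$ from $\nu'$ to $\nu$.

Let $\Lambda$ be the fraction field of $A$. The coefficients of the $v_i$, other than the constant term of $v_1$, are algebraically independent over $k(S)$. Therefore our arc over $\Lambda$ is $\alpha_{E_\eta}$, up to field extension.

Suppose that $E_\eta$ is not a Nash divisor. After enlarging $\Lambda$, Theorem \ref{csl} gives a $\Lambda$-wedge $\Phi$ on $X_\eta$ with this special arc. Its general arc passes through $Z_\eta$ and does not have type $E$. Write the $\Lambda$-valued point $\nu'$ as $(q',\bar x',\bar y')$, and factor $q'=t^{e'}q_2$ with $q_2(0)\neq0$. By Weierstrass preparation, $\delta(\Phi)=q_1\cdot(\text{unit})$, where $q_1\in\Lambda[[\sigma]][t]$ is monic, $q_1(0)=0$ and $q_1\equiv t^{e'}\pmod\sigma$.

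The polynomials $q_1$ and $q_2$ generate the unit ideal of $\Lambda[[\sigma]][t]$. By the Chinese remainder theorem there is a triple $(q_1q_2,\bar x,\bar y)$ that agrees with $\Phi$ modulo the relevant powers of $q_1$, and with $(\bar x',\bar y')$ modulo the relevant powers of $q_2$. It satisfies (1), and (2) and (3) can be checked on the two factors separately. So it is a $\Lambda[[\sigma]]$-valued point of $\cN$. Its closed point maps to $\nu'$. Its generic point maps to a point that does not have type $E$, and so differs from $\nu'$. Our chain now has length $d+1$, contrary to (\ref{krull}).
\end{proof}

\begin{thm}\label{closed}
Let $\cX\to S$ be an equisingular family and $\cE$ one of the divisors $\cE_i$. Then
$$\{s\in S(k): E_s\text{ is not a Nash divisor}\}$$
is Zariski closed in $S(k)$.
\end{thm}

\begin{proof}
Let $T$ be an irreducible component of the closure of this set. Pull the family back to the affine open subsets of a resolution of $T$. By Proposition \ref{spread}, the generic fiber of $\cE$ is not a Nash divisor. By Proposition \ref{generize}, neither is its fiber over any closed point of $T$.
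\end{proof}

\begin{cor}
The number of arc families is lower semicontinuous in an equisingular family.\qed
\end{cor}

\section{Counter examples to deformation invariance}

In \cite[\S 4]{IK} an arc is moved out of its family along a line whose normal bundle has no $H^1$. Such a line survives in every small deformation. We use curves that do not survive.

The example of the introduction is a cone over the blow up of $\bP(1,1,1,2)$ along a curve $\Gamma_s$. One exceptional divisor $G$ lies over the singular point $p$ of this space. For $s=0$ the curve is a double section of the cone $(Q=0)$ with vertex $p$. The rulings of this cone are then secants of $\Gamma_0$, and a general arc through $G$ can be moved along one of them. For $s\neq0$ there are no secants through $p$. The secants sweep out a subset of codimension $2$ in the resolution, so losing them does not affect the normal crossing divisor.

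\begin{say}[The construction]\label{constr}
Fix $c\geq1$ and $N\geq2c+1$. Give the variables $x=(x_1,\dots,x_N)$, $z$, $w$ the weights $1$, $2$, $-5$. Let $Q_1(x),\dots,Q_c(x)$ be general quadratic forms and $H(x)$ a general quartic form. For $s\in\bA^c$ set
$$q_j=Q_j-s_jz,\qquad g=z^2-H,\qquad I=(q_1,\dots,q_c,g)\subset k[x,z].$$
We often omit $s$ from the notation.

The weighted projective space $\bP=\bP(1^N,2)$ has one singular point $p=(0:\dots:0:1)$. The subscheme $\Gamma\subset\bP$ defined by $I$ does not contain $p$. For $s=0$ it is a smooth double cover of the smooth complete intersection
$$B=(Q_1=\dots=Q_c=0)\subset\bP^{N-1}.$$
Let $S$ be an affine neighborhood of $0\in\bA^c$ over which $\Gamma$ is smooth of dimension $N-1-c\geq1$. For $s\in S$ the ring $k[x,z]/I$ is a normal graded complete intersection. Hence $I$ is prime, and its powers agree with its symbolic powers. Define
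$$R=\bigoplus_{i\geq0}\bigl(I^{\lceil6i/5\rceil}\bigr)_{5i}\,w^i,\qquad X_s=\Spec R.$$
The {\it vertex} of $X_s$ is the point defined by the summands with $i>0$.
\end{say}

\begin{lem}\label{res}
The $X_s$ are normal varieties of dimension $N+1$, smooth outside the vertex. They form a flat family over $S$, and it has a simultaneous resolution $Y_s\to X_s$ whose exceptional set is a relative simple normal crossing divisor with $3$ components $D,E,G$. For a nonzero $h\in k[x,z]$ of weight $5i$,
\begin{equation}\label{orders}
\begin{gathered}
\ord_D(hw^i)=i,\qquad \ord_E(hw^i)=\ord_\Gamma h-i,\\
\ord_G(hw^i)=\mult_0h-2i.
\end{gathered}
\end{equation}
Here $\mult_0$ is the ordinary multiplicity at the origin of $\bA^{N+1}$.
\end{lem}

\begin{proof}
Let $F\to\bP$ be the blow up of $\Gamma$, with exceptional divisor $\Xi$. The line bundle $A=\cO(4)-\Xi$ is generated by the sections
\begin{equation}\label{sections}
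g,\qquad q_jz,\qquad q_jx_ax_b.
\end{equation}
These and the projection to $\bP$ embed $F$ into a product. Hence
$$L=\cO(5)-\tfrac65\Xi=\tfrac65A+\tfrac1{10}\cO(2)$$
is an ample $\mathbb Q$-divisor. We have $R=\bigoplus H^0(F,\lfloor iL\rfloor)w^i$. By Demazure's construction \cite{demazure}, $R$ is normal and finitely generated, and
$$V=\Spec_F\bigoplus_{i\geq0}\cO_F(\lfloor iL\rfloor)w^i\longrightarrow X_s$$
is proper, contracts the zero section to the vertex, and is an isomorphism elsewhere. The function field of $X_s$ consists of the elements of weight $0$ in $k(x,z,w)$.

Outside $\Xi$ and $p$, the map $V\to F$ is a line bundle. We describe it over the remaining points.

Near a point of $\Xi$ where, say, $x_1\neq0$, let $\xi$ be an equation of $\Xi$ and set $\rho=\xi x_1^5w$. The algebra of $V$ is generated over $\cO_F$ by $\xi\rho,\dots,\xi\rho^5$. So $V$ is \'etale locally the product of $\Xi$ and the cone over the rational normal quintic. Blowing up $(\xi,\xi\rho,\dots,\xi\rho^5)$ resolves it. The two charts have transversal coordinates $(\xi,\rho)$ and $(\xi\rho^5,\rho^{-1})$. In the first chart the exceptional divisor $E$ is $(\xi=0)$, and the transform of the zero section is $(\rho=0)$.

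Near $p$ set $y_a=x_a/z^{1/2}$ and $\tau=z^{5/2}w$. There $V$ is an open subset of $\bA^{N+1}_{y,\tau}/\pm1$, and the zero section is $(\tau=0)$. Blowing up the singular point gives an exceptional divisor $G\cong\bP^N$. At a general point of $G$ we have coordinates $\tau^2$ and $y_a/\tau$, with $G=(\tau^2=0)$.

Let $Y_s$ be the result of these two blow ups and $D$ the transform of the zero section. The local descriptions show that $D+E+G$ has simple normal crossings, and they give the first two formulas in (\ref{orders}). For the third, a monomial $x^\mu z^b$ of weight $5i$ satisfies $x^\mu z^bw^i=y^\mu\tau^i$. Its order along $G$ is $(|\mu|+i)/2=|\mu|+b-2i$.

All of these constructions can be done over $S$, with the same local coordinates. Since $I$ is a relative complete intersection, each $\cO(S)[x,z]/I^j$ is flat over $S$. So the powers $I^j$, and hence $R$, are flat over $S$ and commute with restriction to fibers.
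\end{proof}

\begin{lem}\label{table}
For every $s\in S$ the vertex is singular, and $D$ and $E$ are Nash divisors. For $s\neq0$, $G$ is also a Nash divisor.
\end{lem}

\begin{proof}
By (\ref{orders}), the following elements of $R$ have the indicated orders.
$$
\begin{array}{l|cccc}
 & D & E & G\ \ (s_j=0) & G\ \ (s_j\neq0)\\ \hline
x_1g^6w^5 & 5&1&3&3\\
q_j^5w^2 & 2&3&6&1\\
x_1^{13}q_j^6w^5 & 5&1&15&9
\end{array}
$$
Apply Lemma \ref{val}. By the first row, $C(E)$ is contained in neither $C(D)$ nor $C(G)$. By the last two rows, $C(D)$ is contained in neither $C(E)$ nor $C(G)$. So the space of arcs through the vertex is reducible, and the vertex is singular. If $s_j\neq0$ for some $j$, the second row shows that $C(G)$ is contained in neither $C(D)$ nor $C(E)$.
\end{proof}

In particular our family is equisingular in the sense of Definition \ref{equi}. To study $G$ on $X_0$ we need the tangent spaces of $B$. Let $\langle\ ,\ \rangle_j$ be the bilinear form of $Q_j$, and set
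$$T=\{(a,b)\in\bP^{N-1}\times B:\ \langle a,b\rangle_j=0\ \text{ for all } j\}.$$

\begin{lem}\label{tangent}
$T$ is irreducible and $T\to\bP^{N-1}$ is surjective. If $N=2c+1$, this map is generically finite of degree $2^c$.
\end{lem}

\begin{proof}
Since $B$ is smooth and connected, $T$ is a projective bundle over an irreducible variety. The fiber over $a$ is cut out in $\bP^{N-1}$ by $c$ quadratic and $c$ linear equations. It is nonempty because $2c\leq N-1$.

Let $N=2c+1$. That the fiber consists of $2^c$ reduced points is an open condition on $a$ and the $Q_j$. It holds for $a=(0:\dots:0:1)$ and $Q_j=x_j^2-x_{c+1}^2+x_{c+1+j}x_N$.
\end{proof}

\begin{prop}\label{inclusion}
On $X_0$ we have $C(G)\subset C(E)$.
\end{prop}

\begin{proof}
A general $k$-arc through $G$ has the form $y=t^{1/2}a(t)$, $\tau=t^{1/2}\epsilon(t)$, where $a(t)\in k[[t]]^N$, the vector $a(0)$ is general, and $\epsilon$ is a unit. Such arcs are dense in $C(G)$. On $R$ the arc is given by the substitution
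$$x=\psi(t):=t\,a(t),\qquad z=t,\qquad w=t^{-2}\epsilon(t).$$
We deform $(x,z)$ so that it meets the affine cone over $\Gamma$ at two points.

By Lemma \ref{tangent} there is a vector $b\in k^N$ such that
$$Q_j(b)=\langle a(0),b\rangle_j=0\ \text{ for all } j,\qquad H(b)=r^2\neq0.$$
The cone over $B$ is smooth at $b$, and $a(0)$ is tangent to it. So this cone contains an arc
$$b(\sigma)=b+2r\,a(0)\,\sigma+\cdots.$$
Let $r(\sigma)$ be the square root of $H(b(\sigma))$ with $r(0)=r$. Put $t_-=-r\sigma^2$, $t_+=r(\sigma)\sigma^2$ and
$$
v=\frac{\sigma b(\sigma)-\sigma b-\psi(t_+)+\psi(t_-)}{t_+-t_-}.
$$
The denominator is $2r\sigma^2+\cdots$, and the terms of order $\sigma^2$ in the numerator cancel. Thus $v\in\sigma k[[\sigma]]^N$. Define
$$x(\sigma,t)=\psi(t)-\psi(t_-)+\sigma b+(t-t_-)v,\qquad z=t.$$
Then $x(0,t)=\psi(t)$, $x(\sigma,t_-)=\sigma b$ and $x(\sigma,t_+)=\sigma b(\sigma)$.

It follows that $g=t^2-H(x)$ and all $Q_j(x)$ vanish at both $t=t_-$ and $t=t_+$. Since $g(0,t)$ has order $2$, we get
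$$g=(t-t_-)(t-t_+)\cdot(\text{unit}).$$
As $s=0$, we have $q_j=Q_j$. Hence $I$ generates the ideal $(g)$ in $k[[\sigma,t]]$.

Set $w=u(t)/g$, where $u(t)=t^{-2}\epsilon(t)g(0,t)$ is a unit. An element $hw^i\in R$ becomes a power series divisible by $g^{\lceil6i/5\rceil-i}=g^{\lceil i/5\rceil}$. So we have a wedge on $X_0$. Its special arc is the given arc, and it maps $(g=0)$ to the vertex.

Use $t-t_-$ as the parameter of the arcs. This does not change the special arc, and the general arc now passes through the vertex. Choose an index $l$ with $b_l\neq0$. Along the general arc, $x_lg^6w^5=x_lu^5g$ has order $1$. This function has orders $5$ and $3$ along $D$ and $G$. By Lemma \ref{val}, the general arc is in neither $C(D)$ nor $C(G)$. It is not constant, so it lies in $C(E)$. Therefore the special arc lies in $C(E)$ as well.
\end{proof}

The wedge just constructed depends on a choice of $b$. We show next that every wedge that moves $\alpha_G$ away from $G$ involves such a choice. For $N=2c+1$ the choice cannot be made over $K_G$, and this forces $G$ to be essential. The field of definition of a wedge plays a similar role in the distinction between ruled and uniruled divisors in \cite{LR}.

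\begin{lem}\label{lift}
Let $N=2c+1$ and $K=K_G$. Then every $K$-wedge on $X_0$ with special arc $\alpha_G$ lifts to $Y_0$.
\end{lem}

\begin{proof}
Put $O=K[[\sigma,t]]$, a unique factorization domain. The wedge is dominant, so it is given by values of $x,z,w$ in the fraction field of $O$, determined up to weighted scaling. Scale them so that $x_a,z\in O$, and so that no prime $\varpi$ satisfies both $\varpi^2\mid z$ and $\varpi\mid x_a$ for all $a$.

Since $\alpha_G$ is dominant, none of $x_a,z,w$ has a zero or pole along $\sigma=0$. Write $\ord$ for the order in $t$ after setting $\sigma=0$. Along $\alpha_G$ the functions $x_a^2/z$ and $z^5w^2$ have order $1$, and $Q_j/x_1^2$ has order $0$. So for some $m\geq0$,
$$
\begin{gathered}
\ord x_a=m+1,\qquad\ord z=2m+1,\qquad\ord w=-5m-2,\\
\ord Q_j=2m+2,\qquad\ord g=4m+2.
\end{gathered}
$$

Let $d$ be the greatest common divisor of $g,Q_1,\dots,Q_c$ in $O$. We claim that $d^6w^5\in O$. Let $\varpi$ be a prime of $O$, with valuation $v_\varpi$. There are three cases.
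\begin{enumerate}
\item Some $x_a$ is prime to $\varpi$. The claim holds at $\varpi$ because $x_ag^6w^5$ and $x_a^{13}Q_j^6w^5$ belong to $R$.
\item $\varpi$ divides every $x_a$ and $v_\varpi(z)=0$. Then $v_\varpi(g)=0$. Since $g^5w^4\in R$, we get $v_\varpi(w)\geq0$.
\item $\varpi$ divides every $x_a$ and $v_\varpi(z)=1$. Then $v_\varpi(g)=v_\varpi(d)=2$. Since $g^5w^4\in R$, the integer $v_\varpi(w)$ is at least $-2$.
\end{enumerate}
This proves the claim. Taking orders, we obtain
$$25m+10\leq6\ord d\leq6\ord Q_1=12m+12.$$
Hence $m=0$ and $\ord d=2=\ord g$. So $g$ divides every $Q_j$. Also $\ord z=1$, so $O=K[[\sigma,z]]$.

Suppose that $z$ does not divide all the $x_a$. Then $x|_{z=0}=b\sigma^l+\cdots$ for some $l\geq1$ and $b\in K^N\setminus\{0\}$. Give $\sigma$ degree $1$ and $z$ degree $l$. Up to terms of higher degree,
$$x=b\sigma^l+az,\qquad g=z^2.$$
Here $a\in K^N$ is the leading coefficient of $x$ along $\alpha_G$, so it represents the generic point of $\bP^{N-1}$. As $g$ divides $Q_j(x)$, the form $Q_j(b\sigma^l+az)$ is a constant multiple of $z^2$. Thus $Q_j(b)=\langle a,b\rangle_j=0$, and $(a,b)$ is a $K$-point of the generic fiber of $T\to\bP^{N-1}$. By Lemma \ref{tangent}, $K$ then contains an extension of $k(\bP^{N-1})$ of degree $2^c$. This is impossible, since the extensions $k(\bP^{N-1})\subset k(G)\subset K$ are purely transcendental.

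So $z$ divides every $x_a$. Comparing orders, we see that $x_a/z$ and $d/z^2$ are units. By the claim, $w$ has no pole outside $(z=0)$, and by case (3), $z^2w\in O$. This element has order $0$, so it is a unit. Therefore the coordinates
$$\tau^2=z^5w^2,\qquad y_a/\tau=x_a/(z^3w)$$
belong to $O$. They restrict to $\alpha_G$ on $(\sigma=0)$, so they send the closed point to the generic point of $G$. This gives the lifting.
\end{proof}

\begin{prop}\label{essential}
If $N=2c+1$, then the center of $G$ on every resolution of $X_0$ is a divisor. In particular $G$ is essential.
\end{prop}

\begin{proof}
Suppose that the center $W$ of $G$ on a resolution $Y'$ has codimension at least $2$. The arc $\alpha_G$ lifts to an arc $\alpha'$ on $Y'$, and $\alpha'(0)$ is the generic point of $W$. Choose \'etale coordinates $v_1,\dots,v_{N+1}$ near this point such that $v_1$ and $v_2$ vanish on $W$. The formulas
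$$v_1=v_1(\alpha')+\sigma,\qquad v_i=v_i(\alpha')\quad(i\geq2)$$
define a $K_G$-wedge on $Y'$ with special arc $\alpha'$. The pullback of $v_2$ is a nonzero series in $t$ alone, so the pullbacks of $v_1$ and $v_2$ are relatively prime.

By Lemma \ref{lift}, the induced wedge on $X_0$ lifts to $Y_0$. The preimage of $G$ is a curve in $\Spec K_G[[\sigma,t]]$, and the local ring at its generic point dominates $\cO_{Y_0,G}$. So this curve maps into $W$, and both $v_1$ and $v_2$ vanish on it. This is a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $c\geq1$, $n\geq2c+2$ and $M\geq1$. There is an equisingular family of normal isolated singularities $X_s$ of dimension $n$, over a Zariski neighborhood of $0\in\bA^c$, whose resolution has $M+2$ exceptional divisors and which has the following properties.
\begin{enumerate}
\item[(i)] For $s\neq0$, $X_s$ has $M+2$ arc families and the Nash map is bijective.
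\item[(ii)] $X_0$ has exactly $2$ arc families.
\item[(iii)] If $n=2c+2$, all $M+2$ divisors are essential for every $s$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $N=n-1$ in \ref{constr}. For $M=1$ the theorem follows from Lemmas \ref{res} and \ref{table} and Propositions \ref{inclusion} and \ref{essential}.

For $M>1$ we pass to a cyclic cover. Let $\phi$ be a general form of degree $M$ in the sections (\ref{sections}). After shrinking $S$, the divisor $(\phi=0)\subset F$ is smooth, is transversal to $\Xi$ and avoids $p$. It meets $\Xi$, since $A$ is positive on the fibers of $\Xi\to\Gamma$. Let $F'\to F$ be the cyclic cover of degree $M$ branched along it, and let $X'_s$ be the cone defined by the pullback of $L$. Thus $X'_s$ is the normalization of $X_s$ in the field obtained by adjoining $(\phi/g^M)^{1/M}$.

The $i$-th graded piece of $\cO(X'_s)$ is
$$\bigoplus_{j=0}^{M-1}H^0(F,\lfloor iL\rfloor-jA)=\bigoplus_{j=0}^{M-1}\bigl(I^{\lceil6i/5\rceil-j}\bigr)_{5i-4j},$$
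where nonpositive powers of $I$ denote the unit ideal. So the $X'_s$ form a flat family, as in Lemma \ref{res}. The local coordinates used there show that $Y'_s=Y_s\times_FF'$ is a simultaneous normal crossing resolution. Its exceptional divisors are the irreducible preimages $D',E'$ of $D,E$, and $M$ disjoint copies $G_1,\dots,G_M$ of $G$. The map $Y'_s\to Y_s$ is \'etale along the $G_i$ and at the generic points of $D'$ and $E'$.

The table in Lemma \ref{table} therefore holds for $D'$, $E'$ and each $G_i$. The Galois group is finite and permutes the distinct sets $C(G_i)$ transitively, so none of them contains another. This proves (i), and shows that $D'$ and $E'$ are Nash divisors for $s=0$ too.

On the wedge in Proposition \ref{inclusion}, the functions $q_jz/g$ and $q_jx_ax_b/g$ are regular and vanish at the closed point. Since $(\phi=0)$ avoids $p$, the function $\phi/g^M$ is a unit there. Its $M$-th roots lie in $k[[\sigma,t]]$. So the wedge lifts to $X'_0$, extending any given lifting of its special arc. The same function as before shows that the lifted general arc lies in $C(E')$. Hence $C(G_i)\subset C(E')$ for every $i$, which proves (ii).

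Finally, let $n=2c+2$. We have $K_{G_i}=K_G$. A $K_G$-wedge on $X'_0$ with special arc $\alpha_{G_i}$ projects to a wedge on $X_0$, which lifts to $Y_0$ by Lemma \ref{lift}. Since $K_G[[\sigma,t]]$ is normal, the original wedge lifts to the finite cover $Y'_0$. The proof of Proposition \ref{essential} uses only this lifting property, so it gives (iii).
\end{proof}

Together with Theorem \ref{closed}, the next result shows which sets can occur in Problem \ref{prob}.

\begin{cor}
Let $S'$ be an affine variety and $S''\subset S'$ a nonempty closed subset. Over some open neighborhood of $S''$ there is an equisingular family of isolated singularities, all of whose exceptional divisors are essential on every fiber, such that the Nash map fails to be bijective exactly over $S''$.
\end{cor}

\begin{proof}
Choose equations $h_1,\dots,h_c$ of $S''$. Pull back the family of Theorem \ref{main}, with $n=2c+2$, by $(h_1,\dots,h_c):S'\to\bA^c$.
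\end{proof}

\begin{rem}
Let $k=\mathbb C$. Homogeneous generators embed all the $X_s$ in one affine space, on which $\mathbb C^*$ acts with positive weights. The unit sphere is transversal to the orbits. So the links form a smooth family of compact contact manifolds over a connected base, and by Gray's stability theorem they are contactomorphic. Thus the contact structure of the link, even together with the number of essential divisors, does not determine the number of arc families.
\end{rem}

\begin{exmp}
The jump also occurs for Gorenstein terminal singularities. Take $c=10$ and $N=43$ in \ref{constr}. Let $\Omega$ be the Euler $N$-form of $\bP(1^{43},2)$, which has weight $45$. Then $\omega=w^8\,dw\wedge\Omega$ is a rational volume form on $X_s$. In the coordinates of Lemma \ref{res}, its coefficient is a unit times $\xi\rho^8$ and $\xi\rho^5$ in the two charts over $\Xi$. Over $p$ it is a unit times $\tau^8\,d\tau\wedge dy$. Hence
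$$\operatorname{div}_{Y_s}\omega=8D+E+25G.$$
So $K_{X_s}\sim0$ and every $X_s$ is terminal. There are $3$ arc families for $s\neq0$ and $2$ for $s=0$.
\end{exmp}

In dimension $3$ the variety $B$ would be a pair of points in $\bP^1$. Lemma \ref{tangent} then fails, and the following case stays open.

\begin{problem}
Is the number of arc families constant in every equisingular family of threefolds?
\end{problem}

\end{document}
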